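# Representing Graphs by Touching Polygons in 3D on a Polynomial Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Rzążewski, Saeedi, Shin, and Wolff proved that every graph is the contact graph of convex polygons in 3D that touch at their corners. Their construction needs at least exponential volume, and they asked whether a grid of polynomial size suffices. We show that it does: every $n$-vertex graph has such a representation by strictly convex polygons on a grid of volume $O(n^{24})$, computable in linear time. For strictly convex polygons we also prove lower bounds. The optimal volume for graphs of bounded chromatic number is $\Theta(n^4)$, whereas $K_n$ needs volume $n^{11/2-o(1)}$. Finally, if all polygons are vertical, as in the original construction, then $K_n$ needs volume $2^{\Omega(n^{1/6})}$.

## 1 Introduction

In a contact representation, the vertices of a graph are geometric objects and the edges are the places where they touch. We study the model introduced by Evans, Rzążewski, Saeedi, Shin, and Wolff [6]. A *contact representation in 3D* of a graph $G=(V,E)$ assigns a closed convex polygon $P_v\subset\mathbb R^3$ to each vertex $v$. Polygons of adjacent vertices intersect in exactly one point, which is a corner of both. All other pairs are disjoint, and the corners are in bijection with the edges. Vertices of degree two and one are drawn as segments and points, and we assume that there are no isolated vertices. A polygon is *strictly convex* if all of its corners are extreme points.

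A representation lies on a *grid of size* $X\times Y\times Z$ if its corners lie in a product of three intervals of $X$, $Y$, and $Z$ consecutive integers. The *volume* of this grid is $XYZ$.

The main theorem of Evans et al. says that every graph has a contact representation [6, Theorem 2.3 and Corollary 2.4]. They place vertical polygons above an arrangement of lines whose crossings are spaced geometrically, so the volume is at least exponential. They obtain volume $O(n^4)$ for bipartite graphs and $O(n^3)$ for subcubic graphs, and they ask whether polynomial size is always possible [6, Open Problem 2.5]. Later work by Arseneva et al. [2] and Schulz [10] concerns polygons that share whole sides, a model in which $K_5$ has no convex representation. We are not aware of any earlier subexponential bound for corner contacts.

**Our contribution.** We answer the question of Evans et al. affirmatively. Every $n$-vertex graph has a representation by strictly convex polygons on a grid of size $O(n^{4.17})\times O(n^{9.08})\times O(n^{10.67})$; see Section 2. We also extend the bound $O(n^4)$ from bipartite graphs to every fixed chromatic number.

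In Section 3 we show that, for strictly convex polygons, this quartic bound is optimal and does not extend to all graphs. We also show that no construction with vertical polygons achieves polynomial volume. Table 1 lists the bounds. We do not determine the optimal exponent for general graphs.

| | general | bounded chromatic number | general, vertical polygons |
|---|---|---|---|
| Upper bound | $O(n^{24})$ | $O(n^4)$ | – |
| Lower bound | $\Omega(n^{11/2}/\log^6 n)$ | $\Omega(n^4)$ | $2^{\Omega(n^{1/6})}$ |
| Reference | Thms. 2.5, 3.4 | Thm. 2.6, Prop. 3.1 | Thm. 3.3 |

*Table 1: Worst-case volume for $n$-vertex graphs. The first two lower bounds assume strictly convex polygons.*

From [6] we take the idea of lifting the crossings of a line arrangement. Our arrangement has only logarithmically many scales. It is dual to a recursive point set of Erdős–Szekeres type; Duque, Fabila-Monroy, and Hidalgo-Toscano [5] realize such sets with polynomial coordinates. At each scale, two bundles of polygons meet from opposite sides of a slightly bent plane. Doubling across a common hyperplane is also used for neighborly simplices [7, 12]. We make the lifting robust against changes of the heights, and then reach the grid by a projective transformation.

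## 2 Constructions

We first isolate the lifting scheme of [6]. Let $\ell_v$, $v\in V$, be distinct lines in the xy-plane, none parallel to the y-axis, and let $H$ be the graph of crossing pairs. For each edge $uv$ of $H$, choose a point $p_{uv}=p_{vu}=(x_{uv},y_{uv},z_{uv})$ that projects to $\ell_u\cap\ell_v$.

We call $p_{uv}$ *low for* $u$ if some affine function $L$ satisfies $z_{uv}=L(x_{uv})$ and $z_{uw}>L(x_{uw})$ for all other neighbors $w$ of $u$ in $H$. We define *high for* $u$ by reversing the inequality.

**Observation 2.1.** *Suppose that every $p_{uv}$ is low for one of $u,v$ and high for the other. Then, for every subgraph $G$ of $H$, the sets $P_u=\operatorname{conv}\{p_{uv}: uv\in E(G)\}$ form a contact representation of $G$ by strictly convex polygons.*

*Proof.* First let $G=H$. The set $P_u$ lies in the vertical plane through $\ell_u$, and the points $p_{uv}$ are distinct extreme points of it. Parallel lines give disjoint polygons. If $\ell_u$ and $\ell_v$ cross, then $P_u\cap P_v$ lies on the vertical line through $p_{uv}$. On this line, $p_{uv}$ is the lowest point of one polygon and the highest point of the other. Hence $P_u\cap P_v=\{p_{uv}\}$. No third polygon $P_w$ contains $p_{uv}$, since this would give $p_{uv}=p_{uw}$.

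For a subgraph, note that an extreme point is not in the convex hull of the other points. So omitting $p_{uv}$ makes $P_u$ and $P_v$ disjoint. ∎

### 2.1 General Graphs

Fix $d\ge1$, and let $S$ be the set of all sign vectors $s=(s_0,\dots,s_{d-1})\in\{-1,1\}^d$. Put
$$a_s=\sum_m s_m3^m,\qquad b_s=\sum_m s_m90^m,\qquad y_s(x)=b_s-a_sx,$$
and let $\ell_s$ be the line $y=y_s(x)$. The *level* of a pair $s\ne t$ is the largest $k$ with $s_k\neq t_k$. For a pair of level $k$, the number $a_s-a_t$ is even and
$$3^k<|a_s-a_t|<3^{k+1}.\tag{1}$$
Thus any two lines cross, at the point
$$(x_{st},y_{st})=\left(\frac{b_s-b_t}{a_s-a_t},\ \frac{a_sb_t-a_tb_s}{a_s-a_t}\right).\tag{2}$$
Let $J_k=[\frac23\cdot30^k,\ 2\cdot30^k]$. These intervals are pairwise disjoint.

**Lemma 2.2.** *The lines $\ell_s$ have the following properties.*

- *(A1) If $\{s,t\}$ has level $k$, then $x_{st}$ lies in the interior of $J_k$.*
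- *(A2) If $\{s,t\}$ and $\{s,r\}$ have level $k$ and $t\ne r$, then $|x_{st}-x_{sr}|\ge 10^k/3$.*

*Proof.* We have $y_s(x)-y_t(x)=\sum_{m\le k}(s_m-t_m)3^m(30^m-x)$. At either endpoint $x$ of $J_k$, we have $|30^k-x|=x/2$, so the term with $m=k$ has absolute value $3^kx$. The absolute values of the other terms sum to at most $2x\sum_{m<k}3^m<3^kx$. The dominant term has opposite signs at the two endpoints, which gives (A1).

In (A2), the pair $\{t,r\}$ has level less than $k$. By (A1), $x_{st}-x_{tr}\ge\frac35\cdot30^k$. The functions $y_s-y_r$ and $y_t-y_r$ agree at $x_{st}$, so
$$|a_s-a_r|\,|x_{st}-x_{sr}|=|a_t-a_r|\,|x_{st}-x_{tr}|\ge\tfrac65\cdot30^k .$$
Now (A2) follows from (1). ∎

We choose the heights in two steps. First, for every $s$ and $k$, we define an affine function that the corners of $P_s$ of level $k$ will follow approximately:
$$f_{s,k}(x)=\sum_{m>k}s_m4^m+\frac{4^k}{2\cdot90^k}\sum_{m\le k}s_m(90^m-3^mx).$$
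If $\{s,t\}$ has level $k$, then $f_{s,k}-f_{t,k}$ is a multiple of $y_s-y_t$. Hence $f_{s,k}(x_{st})=f_{t,k}(x_{st})$. The function $f_{s,k}$ is meant to bound $P_s$ from below if $s_k=1$, and from above if $s_k=-1$. The next lemma shows that these bounds are compatible.

**Lemma 2.3.** *Let $s\in S$ and $x\in J_l$. Then $|f_{s,l}(x)|\le 4^d/3$ and, for every $k\ne l$,*
$$s_k\big(f_{s,l}(x)-f_{s,k}(x)\big)\ \ge\ \frac{4^k\max\{1,30^{\,l-k}\}}{100}.$$

*Proof.* For every $k$ we can write
$$f_{s,k}(x)=\sum_{m>k}s_m4^m+\frac{s_k4^k}{2}\Big(B_k-A_k\frac{x}{30^k}\Big),\tag{3}$$
where
$$A_k=s_k\sum_{m\le k}s_m3^{m-k}\in\big(\tfrac12,\tfrac32\big),\qquad B_k=s_k\sum_{m\le k}s_m90^{m-k}\in(0.98,\,1.02).$$
Let $\xi=x/30^l\in[\frac23,2]$. Since $|B_l-A_l\xi|<8/3$, the last term of $f_{s,l}(x)$ in (3) has absolute value at most $4^{l+1}/3$. This gives the first claim.

If $l<k$, then
$$s_k\big(f_{s,l}(x)-f_{s,k}(x)\big)\ge4^k-\sum_{l<m<k}4^m-\frac{4^{l+1}}3-0.51\cdot4^k=\Big(\frac23-0.51\Big)4^k>\frac{4^k}{100}.$$

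If $l>k$, let $h=l-k$. By (3), the quantity $4^{-k}s_k\big(f_{s,l}(x)-f_{s,k}(x)\big)$ equals
$$\frac{A_k\xi\,30^h-B_k}{2}-s_k\sum_{k<m<l}s_m4^{m-k}-s_ks_l4^h\Big(1-\frac{B_l}2+\frac{A_l\xi}2\Big).$$
The last bracket lies between $0$ and $0.51+\frac34\xi$. As $\xi\ge\frac23$, the expression is at least
$$\frac\xi4\,(30^h-3\cdot4^h)-0.51-\frac{4^h-4}{3}-0.51\cdot4^h\ \ge\ \frac{30^h}{6}-1.35\cdot4^h+0.8 .$$
For $h=1$ the right-hand side is $0.4$. For $h\ge2$ it is at least $(\frac16-0.024)\,30^h$. In both cases it exceeds $30^h/100$. ∎

In the second step we bend $f_{s,k}$ slightly at each crossing of level $k$. Let $T(s,k)$ be the set of the $2^{k+1}$ vectors that agree with $s$ in all positions $m>k$. Put $\kappa=1/4000$ and
$$g_{s,k}(x)=-\frac{\kappa}{45^{k}}\sum_{r\in T(s,k)}r_k\,|y_s(x)-y_r(x)|.$$
For a pair $\{s,t\}$ of level $k$, define
$$z^*_{st}=f_{s,k}(x_{st})+g_{s,k}(x_{st}).$$
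This is symmetric in $s$ and $t$, because $T(s,k)=T(t,k)$ and $y_s(x_{st})=y_t(x_{st})$. Let $\eta=\frac{\kappa}{10}\,(2/3)^d$.

**Lemma 2.4.** *We have $|z^*_{st}|\le4^d/2$. Moreover, any heights $z_{st}=z_{ts}$ with $|z_{st}-z^*_{st}|\le\eta$ satisfy the hypothesis of Observation 2.1.*

*Proof.* For $r\in T(s,k)\setminus\{s\}$, we have $|y_s(x)-y_r(x)|=|a_s-a_r|\,|x-x_{sr}|$. Here $|a_s-a_r|<3^{k+1}$ and $0<x_{sr}<2\cdot30^k$. So the one-sided derivatives and the values of $g_{s,k}$ satisfy
$$|g_{s,k}'|\le6\kappa\,\frac{4^k}{30^k}\qquad\text{and}\qquad|g_{s,k}|\le12\kappa\,4^k\qquad\text{on }J_k.\tag{4}$$
Together with Lemma 2.3, this gives $|z^*_{st}|\le 4^d/2$.

Let $\{s,t\}$ have level $k$. We show that $p_{st}$ is low for $s$ if $s_k=1$ and high for $s$ if $s_k=-1$. This suffices, since $t_k=-s_k$.

By (A1), the terms of $g_{s,k}$ with $r_k=s_k$ are affine on $J_k$. Hence $s_kg_{s,k}$ is convex on $J_k$. By (1), its slope jumps by at least $2\kappa\,15^{-k}$ at $x_{st}$. Let $\sigma$ be the mean of the two one-sided derivatives of $g_{s,k}$ at $x_{st}$. Then
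$$s_k\big(g_{s,k}(x)-g_{s,k}(x_{st})-\sigma(x-x_{st})\big)\ge\kappa\,15^{-k}|x-x_{st}|\qquad\text{for }x\in J_k.\tag{5}$$
The affine function
$$L(x)=f_{s,k}(x)+g_{s,k}(x_{st})+\sigma(x-x_{st})+z_{st}-z^*_{st}$$
satisfies $L(x_{st})=z_{st}$. It remains to prove that $s_k(z_{sr}-L(x_{sr}))>0$ for all $r\ne s,t$. Let $l$ be the level of $\{s,r\}$.

If $l=k$, then (5) and (A2) give
$$s_k\big(z_{sr}-L(x_{sr})\big)\ge\frac\kappa3\Big(\frac23\Big)^k-2\eta>0 .$$

If $l\ne k$, put $D=4^k\max\{1,30^{\,l-k}\}$, so that $D\ge\max\{4^k,4^l\}$. We have $|x_{sr}-x_{st}|\le2\cdot30^{\max\{k,l\}}$. By (4), each of $|g_{s,l}(x_{sr})|$, $|g_{s,k}(x_{st})|$, and $|\sigma(x_{sr}-x_{st})|$ is at most $12\kappa D$. Also $2\eta\le\kappa D$. Lemma 2.3 now gives
$$s_k\big(z_{sr}-L(x_{sr})\big)\ge\frac{D}{100}-37\kappa D>0 .\qquad∎$$

The coordinates (2) have many different denominators. By Theorem 3.3 below, clearing them cannot give a polynomial grid. Instead, we use the freedom in each height to absorb the denominator of that one point.

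**Theorem 2.5.** *Every graph $G=(V,E)$ with $n$ vertices has a contact representation by strictly convex polygons on a grid of size*
$$O(n^{\log_2 18})\times O(n^{\log_2 540})\times O(n^{\log_2 1620}),$$
*and hence of volume $O(n^{24})$. It can be computed with $O(n+|E|)$ operations on integers of $O(\log n)$ bits.*

*Proof.* Let $d=\lceil\log_2n\rceil$, identify $V$ with a subset of $S$, and put $M=10^5\cdot72^d$. For a pair with $a_s>a_t$, define
$$h_{st}=4^d+z^*_{st},\qquad\lambda_{st}=\left\lceil\frac{M}{(a_s-a_t)\,h_{st}}\right\rceil,\qquad z_{st}=\frac{M}{(a_s-a_t)\,\lambda_{st}}.$$
By Lemma 2.4, $\frac12\,4^d\le h_{st}\le\frac32\,4^d$. Furthermore, $0\le1/z_{st}-1/h_{st}\le(a_s-a_t)/M\le3^d/M$. Therefore
$$0\le h_{st}-z_{st}\le\frac{h_{st}^2\,3^d}{M}\le\frac{9}{4\cdot10^5}\Big(\frac23\Big)^d<\eta .$$
Adding $4^d$ to all heights does not change which points are low or high. So, by Lemma 2.4 and Observation 2.1, the points $p_{st}=(x_{st},y_{st},z_{st})$ with $st\in E$ define a representation of $G$ by strictly convex polygons. It lies in the halfspace $z\ge4^d/3$.

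Now apply the projective transformation
$$\Psi(x,y,z)=\frac Mz\,(1,\,x,\,y).$$
On the halfspace $z>0$, this map is injective and takes segments to segments. It therefore preserves coplanarity, convex hulls, extreme points, and intersections. Hence the image is again a representation of $G$ by strictly convex polygons. By (2), its corners are
$$\Psi(p_{st})=\lambda_{st}\,\big(a_s-a_t,\ \ b_s-b_t,\ \ a_sb_t-a_tb_s\big)\in\mathbb Z^3 .$$
We have $M/z_{st}=O(18^d)$, $x_{st}=O(30^d)$, and $|y_{st}|=|b_s-a_sx_{st}|=O(90^d)$. Since $2^d<2n$, this gives the stated grid size. The volume bound follows from $18\cdot540\cdot1620<2^{24}$.

For the running time, list $S$ by increasing $a_s$, which is the binary order, and store the prefix sums of the numbers $a_r$ and $b_r$. Levels can be read from a table of most significant bits. The only other nontrivial step is the evaluation of $g_{s,k}(x_{st})$.

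The set $T(s,k)$ is an interval of the list, with $s$ in one half and $t$ in the other. By (A1), the sign of $y_{st}-y_r(x_{st})$ is that of $a_r-a_s$ in the half containing $s$, and that of $a_r-a_t$ in the half containing $t$. So the sum defining $g_{s,k}(x_{st})$ splits into four interval sums without absolute values. Each corner thus takes constant time. ∎

### 2.2 Graphs of Bounded Chromatic Number

The vertices of one color class can use parallel planes, as in the bipartite construction of [6]. We replace each polygon in a fixed representation of a complete graph by a thin bundle of parallel polygons.

**Theorem 2.6.** *For every fixed $\chi\ge2$, every $\chi$-colorable graph with $n$ vertices has a contact representation by strictly convex polygons on a grid of size $O(n)\times O(n)\times O(n^2)$.*

*Proof.* Take the colors from $S$, with $d=\lceil\log_2\chi\rceil$, and consider the points $p_{st}$ with the rational heights $z^*_{st}$. Let $L_{st}$ be an affine function showing that $p_{st}$ is low or high for $s$. We may assume that its slope $\sigma_{st}$ is rational.

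Give the vertices distinct labels $\theta_v\in\{\frac1n,\frac2n,\dots,1\}$, and let $\delta>0$ be a small rational number. A vertex $u$ of color $s$ receives the line $y=y_s(x)+\delta\theta_u$. Two such lines cross exactly if their colors differ.

Let $u$ and $v$ have colors $s$ and $t$, where $p_{st}$ is low for $s$ and high for $t$. Their lines cross at
$$x_{uv}=x_{st}+\delta\,\frac{\theta_u-\theta_v}{a_s-a_t},$$
and we set
$$z_{uv}=z^*_{st}+\delta\,\frac{\sigma_{ts}\theta_u-\sigma_{st}\theta_v}{a_s-a_t}+\delta^2(\theta_v^2-\theta_u^2).$$

Fix $u$ and let $v$ range over the vertices of color $t$. The points $(x_{uv},z_{uv})$ are distinct and lie on a strictly convex parabola. The tangent at any one of them has slope $\sigma_{st}+O(\delta)$ and passes strictly below the others.

As $\delta\to0$, this tangent tends to $L_{st}$, and $p_{uw}$ tends to $p_{sr}$ for every $w$ of color $r\ne s,t$. The convergence is uniform in $n$ and in the labels. Hence, for some $\delta$ depending only on $\chi$, the point $p_{uv}$ is low for $u$. Fixing $v$ instead gives a strictly concave parabola with tangent slopes $\sigma_{ts}+O(\delta)$, so $p_{uv}$ is also high for $v$. Thus Observation 2.1 applies.

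All coordinates are bounded in terms of $\chi$. For some integer $Q=Q(\chi)$, the x- and y-coordinates are multiples of $1/(Qn)$ and the z-coordinates are multiples of $1/(Qn^2)$. Scaling the axes completes the proof. ∎

## 3 Lower Bounds

We use the following theorem of Andrews [1]. There is a constant $c>0$ such that every strictly convex polygon with $k\ge3$ corners in a two-dimensional lattice $\Lambda$ has area at least $ck^3\det\Lambda$.

**Proposition 3.1.** *A grid representation by strictly convex polygons of a graph of minimum degree at least 3 has volume $\Omega\big(\sum_v\deg(v)^3\big)$. In particular, $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ needs volume $\Omega(n^4)$.*

*Proof.* By the theorems of Andrews and Pick, $P_v$ contains at least $c\deg(v)^3$ grid points. No point lies in more than two polygons. ∎

So Theorem 2.6 is optimal for every fixed $\chi\ge2$. To obtain a stronger bound for $K_n$, we first limit the number of polygons that can be parallel to one line.

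### 3.1 Vertical Polygons

A *touching family* is a set of two-dimensional convex polygons such that any two intersect exactly in one common corner and no three have a common point. We do not assume strict convexity, and we allow further corners that are not contacts. In this subsection, all corners lie in $\{0,\dots,N\}^3$, where $N\ge2$.

We begin with the crossing order used in [6].

**Lemma 3.2.** *Let $P_1,\dots,P_m$ be a touching family of vertical polygons above distinct lines $\ell_1,\dots,\ell_m$. Suppose that each line meets the others at distinct points, in the order of their indices. Then $m=O(\log^3N)$.*

*Proof.* Let $q_{ij}=\ell_i\cap\ell_j$. This is a lattice point, as it is the projection of a corner. Put $\varepsilon=1/100$. Call a set $I$ of at least two indices *narrow for* $h\notin I$ if the distances from $\ell_h$ of the points $q_{ij}$, $i,j\in I$, agree up to a factor $1+\varepsilon$.

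Because of the crossing order, all points $q_{ij}$ with $i,j<h$ lie on one side of $\ell_h$, and their distance from $\ell_h$ is monotone in each index. The same holds for $i,j>h$. These distances lie between $1/(\sqrt2N)$ and $\sqrt2N$. Hence there is an integer $K=O(\log N)$ with the following property.

$(*)$ Among index sets $I_1<I_2<\cdots$ that are all below $h$ or all above $h$, fewer than $K$ fail to be narrow for $h$.

*Step 1: many polygons look like strips.* We may assume $m\ge6K+2$. Split $\{2,\dots,m-1\}$ into $2K$ intervals of nearly equal size. By $(*)$, one of them, say $I$, is narrow for both $1$ and $m$.

For $i\in I$, let $\gamma_i\subset\ell_i$ be the segment spanned by the points $q_{ij}$ with $j\in I\setminus\{i\}$. The points $q_{i1}$ and $q_{im}$ lie on opposite sides of $\gamma_i$. By narrowness, both have distance at least $R_i=|\gamma_i|/\varepsilon$ from it. So the projection of $P_i$ extends at least $R_i$ beyond both ends of $\gamma_i$.

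On this projection, let $u_i$ be the height of the upper boundary of $P_i$, and let $w_i$ be the vertical thickness of $P_i$. Both functions are concave. The minimum $\tau_i$ of $w_i$ on $\gamma_i$ is positive and is attained at an endpoint $q$ of $\gamma_i$. At the lattice point $q$, the heights of the upper and lower boundaries are fractions with denominators at most $N$. Hence $N^{-2}\le\tau_i\le N$. Since $w_i$ is concave and nonnegative within distance $R_i$ of $q$, we have $w_i\le(1+\varepsilon)\tau_i$ on $\gamma_i$.

Let $Z_i\ge u_i$ be an affine function on $\ell_i$ with $Z_i(q)=u_i(q)$. The height of $Z_i$ above the lower boundary of $P_i$ is concave, nonnegative, and equal to $\tau_i$ at $q$. So it is at most $2\tau_i$ within distance $R_i$ of $q$. The same bound then holds for $Z_i-u_i$, which is convex and vanishes at $q$. It follows that $Z_i-u_i\le2\varepsilon\tau_i$ on $\gamma_i$.

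By the pigeonhole principle, there are $\tau>0$ and a set $I'\subseteq I$ of size $\Omega(m/\log^2N)$ with $\tau\le\tau_i\le1.5\tau$ for all $i\in I'$. For these $i$,
$$\tau\le w_i\le1.6\tau\qquad\text{and}\qquad0\le Z_i-u_i\le3\varepsilon\tau\qquad\text{on }\gamma_i.\tag{6}$$
For distinct $i,j\in I'$, put $E_{ij}=(Z_j-Z_i)(q_{ij})$. The contact point lies at most $2\tau$ below each of $Z_i$ and $Z_j$, and above neither. Hence $|E_{ij}|\le2\tau$.

*Step 2: there are few such strips.* We show that $|I'|\le3K$, which proves the lemma. Suppose otherwise, and let $h=\max I'$. By $(*)$, some triple $\{i,j,k\}\subseteq I'\setminus\{h\}$ is narrow for $h$. We use a linear relation among four lines in space, of the kind that restricts weaving patterns [9].

Let $\omega$ be the signed distance from $\ell_h$, chosen positive at the three crossings of the triple. Extend $Z_h$ to an affine function on the xy-plane. On $\ell_i$ we have $Z_i-Z_h=E_{hi}+c_i\omega$ for some constant $c_i$, and likewise for $j$ and $k$. Thus
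$$F_{ij}:=E_{ij}-E_{hj}+E_{hi}=(c_j-c_i)\,\omega(q_{ij}),\qquad|F_{ij}|\le6\tau .$$
In what follows, sums run over the ordered pairs $(i,j),(j,k),(k,i)$. We have $\sum F_{ij}/\omega(q_{ij})=0$. If $\omega_0$ is the smallest of the three values of $\omega$, then
$$\Big|\sum E_{ij}\Big|=\Big|\sum F_{ij}\Big|=\Big|\sum F_{ij}\Big(1-\frac{\omega_0}{\omega(q_{ij})}\Big)\Big|\le18\varepsilon\tau .$$
With (6), this gives $\big|\sum(u_j-u_i)(q_{ij})\big|\le27\varepsilon\tau=0.27\tau$.

On the other hand, above $q_{ij}$ one of $P_i,P_j$ rests on the other. So $(u_j-u_i)(q_{ij})$ equals $w_j(q_{ij})$ or $-w_i(q_{ij})$. By (6), each of the three terms has absolute value in $[\tau,1.6\tau]$. Their sum therefore has absolute value at least $0.4\tau$, a contradiction. ∎

Next we show that integrality forces a large subfamily with this crossing order. The argument is an instance of the determinant method of Bombieri and Pila [4], applied to points that occupy few residue classes; compare Helfgott and Venkatesh [8] and Walsh [11].

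**Theorem 3.3.** *A touching family whose planes are all parallel to one line has $O(\log^6N)$ members. In particular, a grid representation of $K_n$ by vertical convex polygons has volume $2^{\Omega(n^{1/6})}$.*

*Proof.* At most four members are coplanar. Otherwise, joining an interior point of each to its contact points would give a plane drawing of $K_5$. So, at the cost of a factor of four, we may assume that the planes are distinct. They are then pairwise non-parallel.

Take integer normals $\nu,\nu'$ of two of the planes, with entries $O(N^2)$. The map $p\mapsto(\nu\cdot p,\ \nu'\cdot p,\ (\nu\times\nu')\cdot p)$ makes all planes vertical and replaces $N$ by $O(N^5)$. Hence we may assume that the polygons are vertical.

Let $P_i$ lie above the line $\ell_i\colon a_ix+b_iy=c_i$. Here $a_i,b_i$ are coprime integers, and $|a_i|,|b_i|,|c_i|\le2N^2$. Any two of these lines meet in a lattice point. No three are concurrent: the three contact points would lie on a vertical line, and the two polygons containing the lowest one would share a segment.

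Let $r=\lceil C\log N\rceil$ for a large constant $C$, and let $D=\binom{r+2}2$. Consider the matrix whose $i$-th row lists the $D$ monomials of degree $r$ in $a_i,b_i,c_i$.

Modulo a prime $p$, the nonzero vectors $(a_i,b_i)$ have at most $p+1$ directions. If $(a_i,b_i)\equiv\mu(a_j,b_j)$, then substituting the common lattice point of $\ell_i$ and $\ell_j$ gives $c_i\equiv\mu c_j$. So the matrix has rank at most $p+1$ modulo $p$. For $p\le D/2-1$, every $D\times D$ minor is therefore divisible by $p^{D-p-1}$, where $D-p-1\ge D/2$.

By Chebyshev's estimate $\sum_{p\le x}\log p=\Omega(x)$, a nonzero minor has absolute value $\exp(\Omega(r^4))$. But every minor is at most $D!\,(2N^2)^{rD}=\exp(O(r^3\log N))$ in absolute value. For large $C$, there is thus no nonzero $D\times D$ minor. Hence a nonzero form of degree $r$ vanishes at all $(a_i,b_i,c_i)$.

Discard the line parallel to the y-axis, if there is one, and write the others as $y=\alpha_ix-\beta_i$. The points $(\alpha_i,\beta_i)$ lie on a real algebraic curve of degree at most $r$. They have distinct first coordinates, and no three are collinear. In particular, a linear component of the curve contains at most two of them.

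Consider an irreducible component of degree $e\ge2$. By Bézout's theorem, it has $O(e^2)$ singular points, flexes, vertical tangents, and vertical asymptotes. The corresponding vertical lines contain $O(e^2)$ of our points. They cut the rest of the component into $O(e^3)$ graphs of strictly convex or strictly concave functions.

The x-coordinate of $\ell_i\cap\ell_j$ is the slope of the chord between $(\alpha_i,\beta_i)$ and $(\alpha_j,\beta_j)$. On one such graph, this slope is strictly monotone in $\alpha_j$. So the lines belonging to that graph, sorted by slope, satisfy the hypothesis of Lemma 3.2. There are $O(r^3)$ graphs in total, and each carries $O(\log^3N)$ of the points. ∎

### 3.2 Complete Graphs

**Theorem 3.4.** *Every grid representation of $K_n$ by strictly convex polygons has volume $\Omega(n^{11/2}/\log^6n)$.*

*Proof.* Let the grid have size $X_1\times X_2\times X_3$ and volume $W$. We may assume that $n$ is large and that $W\le n^6$. By Theorem 3.3, any nonzero vector is orthogonal to the normals of only $O(\log^6n)$ polygons.

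Let $\nu=(\nu_1,\nu_2,\nu_3)$ be the primitive integer normal of a polygon. The lattice in its plane has determinant $\|\nu\|$, so the polygon has area at least $c(n-1)^3\|\nu\|$. Projection along the $i$-th axis multiplies this area by $|\nu_i|/\|\nu\|$, and the image has area at most $W/X_i$. Hence
$$|\nu_i|\le R_i:=\frac{W}{c(n-1)^3X_i},\qquad R:=R_1R_2R_3=O(W^2/n^9).$$
If some $R_i$ were less than $1$, all $n$ normals would be orthogonal to the $i$-th axis, which is impossible. So we may assume $1\le R_1\le R_2\le R_3$.

We claim that there are $O(\sqrt R)$ nonzero vectors such that every normal is orthogonal to one of them. This is a covering bound of the type studied in [3], and we include the short argument. Let $T=3\sqrt R$.

If $R_3>T$, then $R_1R_2<\sqrt R$. In this case we take $(1,0,0)$ and the $O(R_1R_2)$ nonzero vectors of the form $(-\nu_2,\nu_1,0)$.

If $R_3\le T$, consider the integer vectors $v$ with $0\le v_i\le T/R_i$. There are more than $T^3/R=9T$ of them, whereas $\nu\cdot v$ takes at most $6T+1$ values. So the difference of two of them is orthogonal to $\nu$. There are at most $27T^3/R=O(\sqrt R)$ possible differences, which proves the claim.

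It follows that $n=O(\sqrt R\,\log^6n)=O(Wn^{-9/2}\log^6n)$. ∎

## 4 Conclusion and Open Problems

**The exponent.** A polynomial grid suffices for all graphs. We chose the constants in Section 2.1 to keep the estimates short, and we do not expect the exponent 24 to be optimal.

**Open Problem 4.1.** What is the infimum of all $\alpha$ such that every $n$-vertex graph has a representation by strictly convex polygons in volume $O(n^\alpha)$? By Theorems 2.5 and 3.4, it lies between $5.5$ and $24$.

**Flat corners.** Proposition 3.1 and Theorem 3.4 rely on the area of strictly convex lattice polygons. They do not apply if corners with angle $\pi$ are allowed.

**Open Problem 4.2.** Does allowing such corners reduce the order of magnitude of the volume needed for $K_n$?
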